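\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\et}{\text{\rm\'et}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{On the Sufficiency of the Brauer--Manin Obstruction\\ on a Single Ramified Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
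\maketitle

\section*{Abstract}
Poonen constructed threefolds whose lack of rational points is invisible to the \'etale Brauer--Manin obstruction. Schlank proposed to account for them by the Brauer--Manin obstruction on the twists of a ramified cover. He used a cover of degree $24$, over fields without real places and under a hypothesis on the base curve. We prove that over a global function field this obstruction determines the rational points of every smooth projective variety. One smooth finite cover is enough. If the cover may be blown up along a locus with no local points, then one double cover is enough, in every dimension and every characteristic. Over number fields we allow real places, and we replace Ch\^atelet surfaces by arbitrary fibres with an \'etale Brauer--Manin obstruction. There the hypothesis on the base curve remains.

\tableofcontents

\section{Introduction}
Let $k$ be a global field with ring of ad\`eles $\AAA$, and let $X$ be a nice $k$-variety, that is, a smooth, projective and geometrically integral one. The work of Manin and of Skorobogatov \cite{Sko99} provides sets
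$$X(k)\subset X(\AAA)^{\et,\Br}\subset X(\AAA)^{\Br}\subset X(\AAA),$$
and one may try to prove that $X(k)$ is empty by showing that one of the larger sets is. Poonen \cite{Poo10} showed that this can fail. His threefolds are fibred over a curve $C$ with finitely many rational points, and the fibres over these points are Ch\^atelet surfaces with a Brauer--Manin obstruction.

Schlank \cite{Sch09} suggested using a ramified Galois cover $\pi:Y\to X$, called a quasi-torsor, and the set
$$X(\AAA)^{\pi,\Br}=\bigcup_{\sigma}\pi^\sigma\big(Y^\sigma(\AAA)^{\Br}\big),$$
where $\sigma$ runs over the twists. The main result of \cite{Sch09} is that this set is empty for an $S_4$-cover of Poonen's threefold, provided that $k$ has no real place and that
$$(*)\qquad C(k)=C(\AAA)^{\Br}_\bullet .$$
(The dot means that archimedean points are replaced by their connected components.)

Corwin and Schlank \cite{CS20} later proved that over totally real and imaginary quadratic fields the Brauer--Manin obstruction on a suitable Zariski open cover determines the rational points of any variety. They also analysed Poonen's threefold under several sets of hypotheses. Over function fields, Harari and Voloch \cite{HV13} had shown that the Brauer--Manin obstruction is the only one for integral points on affine varieties. These general theorems use adelic points of open varieties and Brauer classes which may ramify at infinity. A finite cover, in contrast, involves only Brauer sets of projective varieties. It is conjectured in \cite[\S 13]{CS20} that ramified covers always explain the absence of rational points, with one quasi-torsor for each stratum of a stratification.

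We prove that this holds over all global function fields with a single quasi-torsor, and that one even recovers the set $X(k)$.

\begin{thm}\label{t:smooth}
Let $X$ be a nice variety of dimension $n\geq1$ over a global function field $k$, and let $G=(\ZZ/2)\wr S_{2n+1}$. There are a divisor $D\subset X$ with $D(\AAA)=\emptyset$ and a $G$-quasi-torsor $\pi:Y\to X$ unramified outside $D$, with $Y$ nice, such that $Y^\sigma(\AAA)^{\Br}=Y^\sigma(k)$ for every $\sigma\in H^1(k,G)$. In particular $X(\AAA)^{\pi,\Br}=X(k)$.
\end{thm}

We deduce this from the theorem of Creutz and Voloch \cite{CV26} on non-isotrivial curves. It is then natural to ask how small the group can be. Our main theorem gives the best possible answer, once the cover is allowed to be blown up above $D$. We call such a cover a modified quasi-torsor.

\begin{thm}\label{t:double}
Let $X$ be a nice variety of positive dimension over a global function field $k$. There are a divisor $D\subset X$ with $D(k_v)=\emptyset$ for every place $v$, and a modified $\ZZ/2$-quasi-torsor $\pi:Y\to X$ unramified outside $D$, with $Y$ normal, projective and geometrically integral, such that
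$$Y^\sigma(\AAA)^{\Br}=Y^\sigma(k)\quad\text{for every }\sigma\in H^1(k,\ZZ/2).$$
In particular $X(\AAA)^{\pi,\Br}=X(k)$.
\end{thm}

The cover and the Brauer classes are explicit. In odd characteristic the cover is pulled back from Tate's genus-changing curve \cite{Tat52}. The last step of the proof uses $p$-torsion classes and residues to show that an ad\`ele is principal. This idea is not new: see \cite{HV13} and especially Valloni \cite{Val24}, who applies it to smooth projective varieties with enough global $1$-forms, and Bernasconi and Valloni \cite{BV26}, who apply it to Raynaud surfaces. What is new here is that every variety has a double cover on whose twists enough of these classes are unramified.

Over number fields we prove the following.

\begin{thm}\label{t:number}
Let $k$ be any number field, and let $\beta:X\to C$ be a dominant morphism from a nice variety to a nice curve of positive genus. Assume that
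\begin{enumerate}
\item[(a)] $C(k)$ is finite, and every point of $C(\AAA)^{\Br}$ has all its non-archimedean components in $C(k)$;
\item[(b)] $X_c(\AAA)^{\et,\Br}=\emptyset$ for every $c\in C(k)$, where $X_c$ is the (possibly singular) fibre.
\end{enumerate}
Then there is a quasi-torsor $\pi:Y\to X$, with $Y$ normal, such that $X(\AAA)^{\pi,\Br}=\emptyset$.
\end{thm}

For Poonen's threefold, (a) follows from $(*)$. Condition (b) holds because the Brauer--Manin obstruction is the only one for Ch\^atelet surfaces over number fields \cite{CTSS87}. So the three theorems give:

\begin{cor}
One quasi-torsor explains the absence of rational points on Poonen's threefold over every global function field, without $(*)$, and over every number field, real places included, under $(*)$.
\end{cor}

We do not prove the analogue of Theorem \ref{t:smooth} over number fields. In \S\ref{s:remains} we explain what would suffice for it and what it would imply.

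\section{Quasi-Torsors and Their Brauer Sets}
All varieties are quasi-projective, and $\Br$ is the group of classes of Azumaya algebras. By Gabber's theorem it is the torsion subgroup of $H^2_{\et}(-,\mathbb{G}_m)$. We refer to \cite{CTS21} for this and other standard facts about Brauer groups. We write $\overline V$ for the base change of a variety $V$ to $\kb$, and $\Gamma_k$ for the absolute Galois group of $k$.

\begin{defn}
Let $X$ be a nice variety, $D\subset X$ an effective divisor and $G$ a finite \'etale $k$-group. A \emph{$G$-quasi-torsor unramified outside $D$} is a finite morphism $\pi:Y\to X$, with an action of $G$ on $Y$ over $X$, which is a $G$-torsor over $X\setminus D$. If $\pi$ is only required to be projective, we speak of a \emph{modified} quasi-torsor.
\end{defn}

Our quasi-torsors are quasi-torsors in the sense of \cite{Sch09}. In both cases $\pi$ can be twisted by any $\sigma\in H^1(k,G)$, the twists $Y^\sigma$ are projective, and $X(\AAA)^{\pi,\Br}$ is defined as in the introduction.

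\begin{lem}\label{l:lift}
If $D(k)=\emptyset$, or if $k$ is a number field, then $X(k)\subset X(\AAA)^{\pi,\Br}$.
\end{lem}

\begin{proof}
A rational point outside $D$ lifts to the twist by the class of its fibre. Now let $k$ be a number field and $x\in D(k)$. Since $X$ is smooth, $x$ extends to a $k[[t]]$-point whose generic point lies outside $D$. The field $\bigcup_m k((t^{1/m}))$ has absolute Galois group $\Gamma_k$, so over it this point lifts to some $Y^\sigma$ with $\sigma\in H^1(k,G)$. By properness the lift specializes to a $k$-point above $x$.
\end{proof}

Suppose that $D(k_v)=\emptyset$ for all $v$, as in Theorem \ref{t:double}. Then a blow-up above $D$ changes no local point. It serves only to represent unramified Brauer classes of a singular cover by Azumaya algebras. In particular a modification of $X$ itself gives nothing new. Its Brauer classes are unramified in codimension one on $X$, so on $X\setminus D$ they come from $\Br X$ by purity, and $X(\AAA)^{\pi,\Br}=X(\AAA)^{\Br}$. Thus the degree in Theorem \ref{t:double} cannot be lowered, even for Poonen's threefold.

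\section{Algebras of Degree $p$}
From here to the end of \S\ref{s:smooth}, $k$ is a global function field of characteristic $p$.

For elements $r,s$ of a commutative $\FF_p$-algebra $R$, let $\langle r,s\rangle$ be the $R$-algebra with generators $\xi,\eta$ and relations
$$\xi^p=r,\qquad \eta^p=s,\qquad [\xi,\eta]=\xi\eta-\eta\xi=1.$$
It is an Azumaya algebra with basis $\eta^i\xi^j$, $0\le i,j<p$ (see \cite{KOS76}). In any ring of characteristic $p$, the relation $[\xi,\eta]=1$ implies
\begin{equation}\label{e:weyl}
\eta^p\xi^p=\prod_{i=0}^{p-1}(\eta\xi-i)=(\eta\xi)^p-\eta\xi .
\end{equation}
So over a field, if $s\neq0$, the elements $\eta\xi$ and $\eta$ present $\langle r,s\rangle$ as the cyclic algebra $[rs,s)$. Schmid's formula \cite[XIV, \S5]{Ser79} then gives, for $r\in k_v$ and $s\in k_v^\times$,
\begin{equation}\label{e:schmid}
\inv_v\langle r,s\rangle=\pm\tfrac1p\Tr_{\FF_v/\FF_p}\Res_v(r\,ds),
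\end{equation}
where $\FF_v$ is the residue field and the sign depends only on conventions.

The next lemma allows $r$ to have poles where $s$ is close to a $p$-th power. Let $V$ be a normal integral $k$-variety and $E$ an effective Cartier divisor on $V$. We say that a regular function $s$ is \emph{a $p$-th power modulo $pE$} if near every point there is a regular function $w$ with $s-w^p\in\OO(-pE)$.

\begin{lem}\label{l:order}
Let $r\in\Gamma(V,\OO(pE))$, and let $s$ be a $p$-th power modulo $pE$. Then the $k(V)$-algebra $\langle r,s\rangle$ is the generic fibre of an Azumaya algebra $\Lambda$ on $V$. Locally $\Lambda$ is generated by $e\xi$ and $(\eta-w)/e$, where $e$ is any equation of $E$ and $w$ is any function as above.
\end{lem}

\begin{proof}
These two elements satisfy the relations of $\langle e^pr,(s-w^p)/e^p\rangle$, whose entries are regular. Their $p^2$ standard monomials are independent over $k(V)$, so they generate an Azumaya algebra. It clearly does not depend on $e$. If $w'$ is another choice of $w$, then $((w-w')/e)^p$ is regular, hence so is $(w-w')/e$ by normality. So the algebra does not depend on $w$ either, and the local algebras glue.
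\end{proof}

\section{The Construction of the Double Cover}\label{s:constr}
Let $X$ be as in Theorem \ref{t:double}, and fix $T\in k\setminus k^p$.

\begin{lem}\label{l:T}
\begin{enumerate}
\item[(i)] For every place $v$ and every power $q$ of $p$, the elements $1,T,\dots,T^{q-1}$ are linearly independent over $k_v^q$. In particular $T\notin k_v^p$.
\item[(ii)] For almost all $v$ we have $v(T-w^p)\le1$ for all $w\in k_v$.
\item[(iii)] If $\nu$ is the valuation of a prime divisor of $X$, then $\nu(T-w^p)\le 1$ for all $w\in k(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $dT\neq0$, we have $T\notin k_v^p$. Hence $Z^q-T^q$ is irreducible over $k_v^q$, which is (i). If $v(T-w^p)\geq2$ then $dT$ vanishes at $v$, which gives (ii). Finally, since $X$ is smooth, the derivation $d/dT$ of $k$ extends to the valuation ring of $\nu$. If $\nu(T-w^p)\geq2$, then $w$ lies in this ring, and differentiating gives $\nu(1)\geq1$, which is absurd.
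\end{proof}

\subsection{The equation}
Embed $X$ in $\PP^m$ with coordinates $z_0,\dots,z_m$, and take a power $q_0>m$ of $p$. Let $U\subset X$ be the complement of the hypersurface $\sum_i T^iz_i^{q_0}=0$. By Lemma \ref{l:T}(i), the affine variety $U$ contains $X(k_v)$ for every $v$. It is nonempty, since $X(k_v)\ne\emptyset$ for almost all $v$.

Let $x_1,\dots,x_N$ generate the $k$-algebra $k[U]$, and put $x_0=1$. Choose a power $q\geq 3pN$ of $p$. For a constant $b\in k^\times$, to be fixed in a moment, put
$$u_i=x_i^q-T,\qquad g=b\,u_1\cdots u_N,\qquad f=T-g^p .$$
Let $U_0\subset U$ be the affine open set where $fg\ne0$, and let $D$ be the divisor $X\setminus U_0$. Since $T\notin k_v^p$, we have $D(k_v)=\emptyset$ for every $v$.

We define \'etale double covers of $U_0$ by
\begin{equation}\label{e:cover}
\begin{aligned}
y^2&=c^pf &&(c\in k^\times) &&\text{if $p$ is odd},\\
y^2+y&=Tg^4+c &&(c\in k) &&\text{if $p=2$}.
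\end{aligned}
\end{equation}
As $c$ varies these are all the twists of one $\ZZ/2$-torsor. (For odd $p$, note that $c^p$ and $c$ agree modulo squares.)

\begin{lem}
For all but finitely many $b$ the covers \eqref{e:cover} are geometrically integral.
\end{lem}

\begin{proof}
Put $g_0=u_1\cdots u_N$. Some $x_j$ has a pole along a prime divisor of $X$, and there $\nu(g_0)\le -q+N-1<0$ by Lemma \ref{l:T}(iii). So $g_0$ is not constant. Over $\kb$ the cover comes from the quadratic extension of $\kb(g_0)$ given by $y^2=T^{1/p}-bg_0$, or by $y^2+y=T^{1/4}bg_0$ if $p=2$. Distinct values of $b$ give distinct extensions. The separable closure of $\kb(g_0)$ in $\kb(X)$ is finite over $\kb(g_0)$, so it contains only finitely many of them.
\end{proof}

We fix such a $b$.

\subsection{The projective model}
By a \emph{model} we mean a normal integral variety $X'$ with a projective birational morphism to $X$ which is an isomorphism over $U_0$. Let $A,B$ be Cartier divisors on a model, supported outside $U_0$. Blowing up the fractional ideal $\OO(A)+\OO(B)$ and normalizing, we get a model on which this ideal is invertible. We write it as $\OO(\max(A,B))$. Near every point we then have $A\le B$ or $B\le A$, and we say that $A$ and $B$ are \emph{comparable}. This property is kept under further pull-back.

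Using finitely many blow-ups, we choose a model $X'$ with effective Cartier divisors $H,P,E$ supported outside $U_0$ such that:
\begin{enumerate}
\item $\OO(H)=\sum_{j=0}^N\OO x_j$ and $\OO(P)=\OO+\OO g$;
\item $H$ and $P$ are comparable, and
$$E=\max(H,P)-P\ \text{ if $p$ is odd},\qquad E=\max(H,P)\ \text{ if $p=2$};$$
\item each $\dv u_i$ is comparable with $3pH$, and $\dv f$ is comparable with $2pE$.
\end{enumerate}
Let $Y^c$ be the normalization of $X'$ in the cover \eqref{e:cover}. Normalization commutes with separable extension of $k$. Hence the $Y^c\to X$ are all the twists of one modified $\ZZ/2$-quasi-torsor $\pi:Y\to X$ unramified outside $D$. Every local point of $Y^c$ lies above $U_0$.

The function $g$ was chosen for the sake of the following lemma.

\begin{lem}\label{l:key}
Near every point of $X'$, either $H\le P$, or there is a regular function $w$ with $T-w^p\in\OO(-3pH)$.
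\end{lem}

\begin{proof}
We may assume that the point lies on $H$. Then for some $j\geq1$ the function $1/x_j$ is a local equation of $H$, and $\dv u_j=-qH$ near the point. If $\dv u_i\geq3pH$ for some $i$, then $x_i$ is regular by normality, and we take $w=x_i^{q/p}$. Otherwise $\dv u_i\le 3pH$ for all $i$, and
$$-P\le\dv g\le\big(3p(N-1)-q\big)H\le -H.\qedhere$$
\end{proof}

\section{The Proof that $Y^c(\AAA)^{\Br}=Y^c(k)$}
Fix $c$, and consider the following set of functions on $Y^c$, all regular above $U_0$:
$$\mathcal{F}=\{x_0/y,\dots,x_N/y\}\ \text{ if $p$ is odd},\qquad \mathcal{F}=\{x_1,\dots,x_N,y\}\ \text{ if $p=2$}.$$
When $p=2$ we shall also use the function $w_0=y/g^2$, which satisfies
\begin{equation}\label{e:w0}
T-w_0^2=g^{-2}w_0+cg^{-4}.
\end{equation}

\begin{lem}\label{l:integral}
For almost all $v$, every $h\in\mathcal{F}$ takes integral values on the whole of $Y^c(k_v)$.
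\end{lem}

\begin{proof}
Take $v$ as in Lemma \ref{l:T}(ii), such that $T$, $b$ and $c$ (if nonzero) are units at $v$. We evaluate all functions at a point of $Y^c(k_v)$, and put $M=\max_{0\le j\le N}(-v(x_j))\geq0$. Since $v(u_i)\le1$ for all $i$, we have
$$v(g)\le -qM+N-1\le -M\quad\text{if } M>0.$$

Let $p$ be odd. If $M>0$, then $v(y)=pv(g)/2\le-M$. If $M=0$, then $2v(y)=v(f)\in\{0,1\}$, so $v(y)=0$. In both cases all $x_j/y$ are integral.

Let $p=2$. If $M>0$, then \eqref{e:w0} shows first that $w_0$ is integral, and then that $v(T-w_0^2)\geq2$. This contradicts the choice of $v$. So the $x_j$ are integral, and so is $y$ by \eqref{e:cover}.
\end{proof}

\begin{lem}\label{l:extend}
For all $a\in k$ and $h\in\mathcal{F}$, the Azumaya algebra $\langle ah,T\rangle$ on the preimage of $U_0$ extends to an Azumaya algebra on $Y^c$.
\end{lem}

The proof of this lemma occupies \S\ref{s:extend}.

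\begin{proof}[Proof of Theorem \ref{t:double}]
Let $(Q_v)\in Y^c(\AAA)^{\Br}$ and $h\in\mathcal{F}$. By Lemma \ref{l:integral}, $(h(Q_v))_v$ is an ad\`ele. By Lemma \ref{l:extend} and \eqref{e:schmid},
$$\sum_v\Tr_{\FF_v/\FF_p}\Res_v\big(a\,h(Q_v)\,dT\big)=0\quad\text{for all }a\in k.$$
The subgroup $k\subset\AAA$ is its own orthogonal for the pairing $(r,s)\mapsto\sum_v\Tr\Res_v(r_vs_v\,dT)$, see \cite[IV, \S2]{Wei74}. So $h(Q_v)$ is an element of $k$ which does not depend on $v$. The same is then true of $y(Q_v)$ and of all $x_j(Q_v)$. These functions embed the preimage of $U_0$ in affine space, so $(Q_v)\in Y^c(k)$. The last assertion of the theorem now follows from Lemma \ref{l:lift}.
\end{proof}

\section{The Extension of the Algebras}\label{s:extend}
In this section we prove Lemma \ref{l:extend}. We pull back $H$, $P$ and $E$ to the normal variety $Y^c$, and let $e$ denote a local equation of $E$.

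\subsection{The case $p=2$}
At a point outside $P$ the function $g$ is regular, hence so is $y$. At a point of $P$ the function $1/g$ is a local equation of $P$. There \eqref{e:w0} shows that $w_0$ is regular and that $T-w_0^2\in\OO(-2P)$. Thus $y$ is a section of $\OO(2P)$, and $T$ is a square modulo $2P$.

It follows that every $h\in\mathcal{F}$ is a section of $\OO(2E)$. Moreover $T$ is a square modulo $2E$. Indeed, near a point where $H\le P$ we have $E=P$, and near any other point $E=H$ and Lemma \ref{l:key} applies. Lemma \ref{l:order} now gives the extension.

\subsection{The case of odd $p$}
Let $\mathcal{A}$ be the algebra $\langle ax_j/y,T\rangle$ over $k(Y^c)$, with generators $\xi,\eta$. We have $0\le E\le H$, and $E=0$ wherever $H\le P$. So by Lemma \ref{l:key}, near every point there is a regular function $w$ with
\begin{equation}\label{e:approx}
T-w^p\in\OO(-3pE).
\end{equation}
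Let $V_1\subset Y^c$ be the open set where $1/f$ is regular, and $V_2$ the open set where $g$ is regular. At a point outside $V_2$ the function $1/g$ is regular and vanishes, so $1/f$ is regular. Hence $Y^c=V_1\cup V_2$. We extend $\mathcal{A}$ over each of these sets and compare the results.

\medskip\noindent\emph{The set $V_1$.} Here $1/f$ and $g^p/f=T/f-1$ are regular, hence so is $(g^2/f)^p=(g^p/f)^2f^{2-p}$. By normality $1/y$ and $g/y$ are regular, that is, $1/y\in\OO(-P)$. Therefore
$$x_j/y\in\OO(H-P)\subset\OO(pE).$$
By \eqref{e:approx} and Lemma \ref{l:order} we get an Azumaya algebra $\Lambda_1\subset\mathcal{A}$ on $V_1$. Above $U_0$ it is the given algebra.

\medskip\noindent\emph{The set $V_2$.} We change generators in $\mathcal{A}$. Put
$$\eta'=\frac{\big(c(\eta-g)\big)^{(p+1)/2}}{y},\qquad \xi'=\frac2c\,\eta'\xi .$$
Since $(c(\eta-g))^p=c^pf=y^2$, we have $\eta'^p=y$ and $\eta'^2=c(\eta-g)$. The commutator with $\xi$ is a derivation of the commutative algebra $k(Y^c)[\eta]$. Hence $2\eta'[\xi,\eta']=c$, that is, $[\xi',\eta']=1$. Also $\eta'\xi'=2(\eta-g)\xi$. Applying \eqref{e:weyl} to the pairs $(\xi',\eta')$ and $(\xi,\eta-g)$, we find $y\xi'^p=2f\cdot ax_j/y$. Thus $\xi',\eta'$ give a presentation
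$$\mathcal{A}=\langle 2ax_j/c^p,\ y\rangle .$$

On $V_2$ we have $P=0$ and $E=H$, so $x_j\in\OO(pE)$. The function $y$ is regular, and we claim that it is a $p$-th power modulo $pE$. Near a point where $\dv f\geq2pE$ we have $y\in\OO(-pE)$, and there is nothing to prove. Near any other point $\dv f\le2pE$, so $T-w^p\in fe^p\OO$ by \eqref{e:approx}. This means that
$$(w-g)^p=f-(T-w^p)=f(1+e^p\rho)$$
with $\rho$ regular. Then $w'=(c(w-g))^{(p+1)/2}/y$ satisfies
$$w'^p=y(1+e^p\rho)^{(p+1)/2}\in y+e^p\OO,$$
and $w'$ is regular by normality. This proves the claim. Lemma \ref{l:order} gives an Azumaya algebra $\Lambda_2\subset\mathcal{A}$ on $V_2$.

\medskip\noindent\emph{The intersection.} We work near a point of $V_1\cap V_2$, where $y$ is a unit. Choose a regular $w'$ with $y-w'^p\in e^p\OO$. Then $\Lambda_2$ is generated by $e\xi'$ and $(\eta'-w')/e$. It contains $\eta'$ and $\eta'^{-1}=\eta'^{p-1}/y$. With $w''=g+w'^2/c$, it therefore contains
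$$e\xi=\frac c2\,\eta'^{-1}\cdot e\xi'\qquad\text{and}\qquad \frac{\eta-w''}{e}=\frac{\eta'+w'}{c}\cdot\frac{\eta'-w'}{e}.$$
The $p$-th power of the second identity shows that $T-w''^p\in e^p\OO$. So these two elements generate $\Lambda_1$, and $\Lambda_1\subset\Lambda_2$. Now $\Lambda_2$ is the tensor product of the Azumaya algebra $\Lambda_1$ and its centralizer, which has rank one. Hence $\Lambda_1=\Lambda_2$ on $V_1\cap V_2$, and the two algebras glue.

This completes the proof of Lemma \ref{l:extend}, and with it that of Theorem \ref{t:double}.

\section{A Smooth Finite Cover}\label{s:smooth}
We turn to Theorem \ref{t:smooth}. We use the following result of Creutz and Voloch \cite[Theorem 1.1]{CV26}: a non-isotrivial nice curve of genus at least $2$ over a global function field has Brauer set equal to its set of rational points.

Fix such a curve $B$ with a separable map $B\to\PP^1$ of degree $2$. Any hyperelliptic curve with four branch points of non-constant cross-ratio will do. Put $N=2n+1$, view $\PP^N$ as the space of binary forms of degree $N$, and consider
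$$\varphi:B^N\to(\PP^1)^N\to\PP^N .$$
This is a quasi-torsor under $G=(\ZZ/2)\wr S_N$. It is unramified outside the hypersurface $\Delta$ of forms which have a repeated root or vanish at a branch point of $B\to\PP^1$.

\begin{lem}\label{l:res}
Every twist $W$ of $B^N$ by a class in $H^1(k,G)$ satisfies $W(\AAA)^{\Br}=W(k)$.
\end{lem}

\begin{proof}
The class corresponds to an \'etale $k$-algebra $\prod L_i$ of degree $N$ together with a quadratic \'etale algebra over it. Accordingly $W$ is the product of the Weil restrictions of quadratic twists $B_i$ of $B_{L_i}$. So $W(\AAA)=\prod B_i(\AAA_{L_i})$ and $W(k)=\prod B_i(L_i)$.

Given $\alpha\in\Br B_i$, pull it back along the canonical map $W_{L_i}\to B_i$ and corestrict it to $W$. Corestriction commutes with base change and preserves local invariants. So the resulting class pairs with a point of $W(\AAA)$ as $\alpha$ pairs with its $i$-th component. Hence $W(\AAA)^{\Br}\subset\prod B_i(\AAA_{L_i})^{\Br}=\prod B_i(L_i)$.
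\end{proof}

\begin{lem}\label{l:embed}
There are a place $v$ and a closed embedding $X\subset\PP^N$ such that $X(k_v)$ is nonempty and disjoint from $\Delta$, and $\varphi^{-1}(X)$ is nice.
\end{lem}

\begin{proof}
Choose $v$ with $X(k_v)\ne\emptyset$, and an embedding $X\subset\PP^m$. Take an extension of $k$ of degree $m+1$ which remains a field over $k_v$. Its norm form has no zero in $\PP^m(k_v)$. So after a Veronese embedding, $X(k_v)$ misses a hyperplane. If the ambient space has dimension greater than $N$, this hyperplane is not contained in the secant variety, which is irreducible of dimension at most $N$ and contains $X$. We can therefore project from a $k$-point of the hyperplane. Repeating this, or enlarging the ambient space if necessary, we get $X\subset\PP^N$ with the compact set $X(k_v)$ inside an affine chart.

The set of $\gamma\in\GL_{N+1}(k_v)$ with $\gamma X(k_v)\cap\Delta=\emptyset$ is open. It is nonempty, because we can contract the chart towards a point outside $\Delta$. Its $k$-points are therefore Zariski dense in $\GL_{N+1}$. It remains to see that $\varphi^{-1}(\gamma X)$ is nice for general $\gamma$.

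We work over $\kb$. Let $z\in B^N$ map to $(t_1,\dots,t_N)$, in an affine coordinate $t$ for which all $t_i$ are finite. The image of $d\varphi_z$ is spanned by the polynomials $\prod_{j\ne i}(t-t_j)$, for those $i$ such that $t_i$ is not a branch point. Its dimension is the number of distinct $t_i$ which are not branch points. So the locus where $d\varphi$ has rank $r$ has dimension at most $r$.

Now consider the pairs formed by a point of $\PP^N$ and a hyperplane of its tangent space. They form a homogeneous space of dimension $2N-1$. The pairs tangent to $X$ form a subvariety of dimension $N-1$. The pairs containing the image of some $d\varphi_z$ form a subvariety of dimension at most $\max_r\big(r+(N-r-1)\big)=N-1$. A general translate of the first subvariety misses the second. So for general $\gamma$ the map $\varphi$ is transversal to $\gamma X$, and $\varphi^{-1}(\gamma X)$ is smooth.

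Finally, by the theorem of Fulton and Hansen \cite{FH79}, the fibre product over $\PP^N$ of two irreducible projective varieties is connected if the dimensions of their images add up to more than $N$. So $\varphi^{-1}(\gamma X)$ is also connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
With the embedding of Lemma \ref{l:embed}, put $Y=\varphi^{-1}(X)$ and $D=X\cap\Delta$. Then $D(k_v)=\emptyset$. Each $Y^\sigma$ is closed in $(B^N)^\sigma$, so Lemma \ref{l:res} gives
$$Y^\sigma(\AAA)^{\Br}\subset Y^\sigma(\AAA)\cap(B^N)^\sigma(k)=Y^\sigma(k).$$
Lemma \ref{l:lift} gives the last assertion.
\end{proof}

\section{Fibrations over Number Fields}
In this section $k$ is a number field, and we prove Theorem \ref{t:number}. As in \cite{Sch09}, we use Stoll's work to push adelic points into a rational fibre, and a cover of $C$ to spread out the obstruction of that fibre. The form of Stoll's result that we need is the following \cite[Corollary 7.3 and Theorem 8.2]{Sto07}.

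\begin{thm}[Stoll]\label{t:stoll}
Let $C_0$ be a nice curve of positive genus over $k$. If the non-archimedean components of a point of $C_0(\AAA)^{\Br}$ lie in a finite subscheme of $C_0$, then they are all equal to one rational point.
\end{thm}

We shall not compute any Picard group. We make the relevant classes constant instead, by an argument in the spirit of \cite{HS13}.

\subsection{Two lemmas}
Fix an algebraic closure $\Omega$ of $\kb(X)$. Call a subfield of $\Omega$ \emph{admissible} if it is finite over $\kb(X)$ and Galois over $k(X)$. Every finite subset of $\Omega$ lies in an admissible field.

\begin{lem}\label{l:constant}
Let $W\to X$ be an \'etale morphism of varieties and $\alpha\in H^2(W,\mu_d)$. There is an admissible field $L_\alpha$ with the following property. If $V$ is normal and geometrically integral, $j:V\to W$ is quasi-finite, $\dim V=\dim X$, and $\kb(V)$ contains $L_\alpha$ as an extension of $\kb(X)$, then $j^*\alpha$ comes from $H^2(k,\mu_d)$.
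\end{lem}

\begin{proof}
The map $j$ lands in a geometrically integral component of $W$, so we may assume that $W$ is geometrically integral. Embed $\kb(W)$ in $\Omega$. The normalization of $\overline W$ in $\Omega$ is irreducible and has strictly henselian local rings. So its higher \'etale cohomology with constant coefficients vanishes. By passage to the limit, there is an admissible $L_1\supset\kb(W)$ such that $\alpha$ dies on the normalization $\overline W_1$ of $\overline W$ in $L_1$. The group $H^1(\overline W_1,\mu_d)$ is finite. Let $L_\alpha\supset L_1$ be an admissible field which splits all its elements.

Given $V$, the action of $\Gamma_k$ on $\kb(V)$ preserves $L_1$. It therefore defines a $k$-form $W_1$ of $\overline W_1$, and $j$ factors as $V\to W_1\to W$. We use the Hochschild--Serre spectral sequence. The pull-back of $\alpha$ to $W_1$ is geometrically trivial, so it has an image in $H^1(k,H^1(\overline W_1,\mu_d))$. Since $V$ is normal, the map $H^1(\overline W_1,\mu_d)\to H^1(\overline V,\mu_d)$ is zero. So $j^*\alpha$ lies in the last step of the filtration, which is the image of $H^2(k,\mu_d)$.
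\end{proof}

The second lemma is well known.

\begin{lem}\label{l:component}
Let $V$ be a normal projective variety with $V(\AAA)^{\Br}\ne\emptyset$. Then $V$ has a geometrically integral component $V_0$ with $V_0(\AAA)^{\Br}\neq\emptyset$.
\end{lem}

\begin{proof}
Let $(Q_v)\in V(\AAA)^{\Br}$. Let $V_0$ be a component containing $Q_v$ for some finite $v$, and let $k'$ be its field of constants. Each $Q_v$ lying on $V_0$ singles out one place of $k'$ above $v$, of local degree one. All non-complex places of $k'$ arise in this way. Otherwise a quaternion algebra over $k'$, ramified at one place which arises and at one which does not, would pair nontrivially with $(Q_v)$. It follows that $k'=k$ and that $Q_v\in V_0$ for all non-complex $v$. The complex components can be moved to $V_0$ without affecting the pairing.
\end{proof}

\subsection{The choice of the cover}
Fix $c\in C(k)$. A torsor over the projective variety $X_c$ under a finite $k$-group has only finitely many twists with points at all finite places, since their classes are unramified outside a fixed finite set (see \cite[\S5.3]{Sko01}). So each such torsor cuts out a closed subset of the compact space $X_c(\AAA)$. By (b), and by taking fibre products, we find a single torsor $Z_c\to X_c$ all of whose twists have empty Brauer set.

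Let $S_c$ be the finite set of classes $\tau$ such that $Z_c^\tau$ has points at all finite places. By compactness again, there are an integer $d$ and finite sets $B_\tau\subset H^2(Z_c^\tau,\mu_d)$, for $\tau\in S_c$, such that no adelic point of $Z_c^\tau$ is orthogonal to $B_\tau$.

By proper base change, the torsor and these classes extend over the henselization of $C$ at $c$. So there are a connected affine curve $N_c$, \'etale over $C$, and a point $\tilde c\in N_c(k)$ above $c$, such that $Z_c$ extends to a torsor $\mathcal{Z}_c\to X\times_CN_c$ and the elements of $B_\tau$ extend to $\mathcal{Z}_c^\tau$. We keep the name $B_\tau$ for a set of such extensions. Note that $\mathcal{Z}_c^\tau$ is \'etale over $X$.

Next let $v$ be a real place. The invariants of the classes in $B_\tau$ are locally constant on $\mathcal{Z}_c^\tau(k_v)$, and $\mathcal{Z}_c^\tau(k_v)\to N_c(k_v)$ is proper. So $\tilde c$ has a compact neighbourhood $I_v\subset N_c(k_v)$ with the following property:
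\begin{quote}
(R)\quad for every $\tau\in S_c$ and every point of $\mathcal{Z}_c^\tau(k_v)$ above $I_v$, there is a point of $Z_c^\tau(k_v)$ at which all the classes in $B_\tau$ have the same invariants.
\end{quote}
Let $\widehat N_c$ be the smooth completion of $N_c$. Choose functions $\phi_1,\dots,\phi_r\in k(N_c)$ whose only common zero on $\widehat N_c$ is $\tilde c$, and put
$$g_c=1-m(\phi_1^2+\dots+\phi_r^2).$$
We take the integer $m$ so large that, for every real $v$, the points of $\widehat N_c(k_v)$ where $g_c\geq0$ lie in $I_v$.

Let $M\subset\Omega$ be finite over $\kb(C)$ and Galois over $k(C)$, and let it contain a copy of $k(N_c)(\sqrt{g_c})$ for every $c\in C(k)$. Let $L$ be an admissible field which contains $M$, the function fields of the components of all the $\mathcal{Z}_c$, and the fields $L_\alpha$ for all classes $\alpha$ in all the sets $B_\tau$. Write $L=L_0\kb$ with $L_0$ finite Galois over $k(X)$. We define $Y$ to be the normalization of $X$ in $L_0$. Then $\pi:Y\to X$ is a quasi-torsor under $\Gal(L_0/k(X))$.

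\subsection{The proof that $Y^\sigma(\AAA)^{\Br}=\emptyset$}
Suppose that some twist has nonempty Brauer set. By Lemma \ref{l:component} it has a geometrically integral component $Y_0$ with a point $(Q_v)\in Y_0(\AAA)^{\Br}$. Identify $\kb(Y_0)$ with $L$. The resulting action of $\Gamma_k$ preserves $M$. So $Y_0\to C$ factors through a nice curve $C_0$ with $\kb(C_0)=M$. By (a) and Theorem \ref{t:stoll}, there is a point $c_0\in C_0(k)$ which is the image of $Q_v$ for all finite $v$. Let $c$ be its image in $C(k)$.

The cover $\overline C_0\to\overline C$ is Galois, and its group is transitive on the fibre over $c$. So over $\kb$ there is a $C$-morphism $\psi:C_0\to\widehat N_c$ with $\psi(c_0)=\tilde c$. It is unique, because $N_c$ is \'etale over $C$. Hence it is defined over $k$.

The function $\psi^*g_c$ is a square in $M$, so it is a constant times a square in $k(C_0)$. Its value at $c_0$ is $1$, so it is a square in $k(C_0)$. Therefore $\psi(C_0(k_v))\subset I_v$ for every real $v$.

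Let $V\subset Y_0$ be the preimage of $N_c$. We have shown that it contains $Q_v$ for all non-complex $v$. By the choice of $L$ and the normality of $V$, the pull-back of $\mathcal{Z}_c$ along $V\to X\times_CN_c$ is trivial over $\kb$. So it comes from a torsor over $k$, and this map lifts to
$$j:V\to\mathcal{Z}_c^\tau$$
for some $\tau$. For finite $v$ the point $j(Q_v)$ lies on $Z_c^\tau$. Thus $\tau\in S_c$, and by Lemma \ref{l:constant} the class $j^*\alpha$ is constant for each $\alpha\in B_\tau$. Global reciprocity gives
$$\sum_{v\text{ not complex}}\inv_v\alpha(j(Q_v))=0\qquad(\alpha\in B_\tau).$$
At each real place we use (R) to replace $j(Q_v)$ by a point of $Z_c^\tau(k_v)$, without changing these sums. At the complex places we take any points. We obtain an adelic point of $Z_c^\tau$ orthogonal to $B_\tau$, contrary to the choice of $B_\tau$. This proves Theorem \ref{t:number}.

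\section{Arbitrary Varieties over Number Fields}\label{s:remains}
One would like to know that every nice variety $X$ over a number field with $X(k)=\emptyset$ has a quasi-torsor with $X(\AAA)^{\pi,\Br}=\emptyset$. We have not proved this. It lies between two statements about curves.

On the one hand, the argument of \S\ref{s:smooth} uses the characteristic only through \cite{CV26}. Suppose that $B\to\PP^1$ is a double cover over $k$ with the following property: on every quadratic twist of $B$ over an extension of degree at most $2n+1$, each point of the Brauer set agrees with a rational point at all finite places. Then the same argument proves the desired statement in dimension $n$. For $B$ of genus at least $2$ this property is a case of Stoll's conjecture \cite[\S9]{Sto07}.

On the other hand, let $X$ be a nice curve such that $\Gamma_{k(X)}\to\Gamma_k$ has a section, with fixed field $K$, and let $\pi:Y\to X$ be any quasi-torsor. Since $\Gamma_K=\Gamma_k$, the generic point of $X$ lifts to a $K$-point of some twist $Y^\sigma$. So there is a morphism $Y_0\to Y^\sigma$ from a nice curve of genus at least $2$ with $k(X)\subset k(Y_0)\subset K$. By results of Koenigsmann and of Harari and Stix (see \cite[\S2.2]{Sti15}), the section gives an adelic point of $Y_0$ which survives finite descent. This point lies in the Brauer set by \cite[Corollary 7.3]{Sto07}, so $X(\AAA)^{\pi,\Br}\ne\emptyset$. The desired statement would thus force $X(k)\neq\emptyset$, which is the existence part of the birational section conjecture over $k$.

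\end{document}
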